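\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ad}{{\rm ad}}

\title{On the Burnside problem for Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By the Norton--Sakuma Theorem, the Miyamoto involutions of two axes of a Majorana algebra generate a finite group. The Burnside problem for Majorana algebras asks whether this remains true for any finite number of axes, when nothing is assumed about the dimension.

We prove that the Miyamoto group of a finitely generated Majorana algebra is finite unless one of the generating axes lies in infinitely many subalgebras of type $5A$. As a consequence, a group with a Majorana representation is locally finite as soon as no two of its Majorana involutions have a product of order $5$. The remaining case, which is related to the open Burnside problem of exponent $5$, is not settled, but we restrict the form of a possible counterexample.
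\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a commutative real algebra, possibly of infinite dimension, with a positive definite symmetric bilinear form such that, for all $u,v,w\in V$,
$$(uv,w)=(u,vw)\quad\mbox{ and }\quad (u^2,v^2)\geq (uv,uv).$$
The second condition is the {\it Norton inequality}. An {\it axis} is an idempotent $a$ with $(a,a)=1$ such that $V$ is the sum of the eigenspaces $V_1=\R a$, $V_0$, $V_{1/4}$, $V_{1/32}$ of $\ad(a)$, and these multiply according to the fusion law
$$
\begin{array}{|c||c|c|c|c|}
\hline
 &1&0&1/4&1/32\\ \hline\hline
1&1&\emptyset&1/4&1/32\\ \hline
0&\emptyset&0&1/4&1/32\\ \hline
1/4&1/4&1/4&1,0&1/32\\ \hline
1/32&1/32&1/32&1/32&1,0,1/4\\ \hline
\end{array}
$$
Following Ivanov~\cite{Iva}, $V$ is a {\it Majorana algebra} if it is generated by axes. The main example is the Griess algebra of the Monster.

An axis $a$ gives two isometric automorphisms. The {\it Miyamoto involution} $\tau_a$ of $V$ negates $V_{1/32}$ and fixes the other eigenspaces. The automorphism $\sigma_a$ of the subalgebra $V_1\oplus V_0\oplus V_{1/4}$ negates $V_{1/4}$ and fixes $V_1\oplus V_0$. Either may be trivial. Automorphisms act on the right.

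For a set $S$ of axes put $G(S):=\langle\tau_a\mid a\in S\rangle$. We call $S$ {\it closed} if it is $G(S)$-invariant. The union $X$ of the $G(S)$-orbits of the elements of $S$ is closed, satisfies $G(X)=G(S)$, and is called the {\it closure} of $S$. If $S$ generates $V$, then $G(S)$ is the {\it Miyamoto group} of $V$, and it acts faithfully on $X$.

It is convenient to rescale the form:
$$[u,v]:=256\,(u,v),\qquad [u]:=[u,u].$$
Two distinct axes $a_0,a_1$ determine a sequence of axes $(a_i)_{i\in\Z}$ by the rule that $\tau_{a_i}$ maps $a_j$ to $a_{2i-j}$. The subalgebras generated by two axes were classified in \cite{Sak,IPSS,HRS}. We need the following part of the result; the full multiplication tables are in~\cite[Table 1]{FIM}.

\medskip
\noindent{\bf Norton--Sakuma Theorem.} {\it Two distinct axes $a_0,a_1$ generate a subalgebra of one of the eight types $NX$ of Table~\ref{types}, and the following hold.
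\begin{enumerate}
\item[N1] $a_i=a_j$ if and only if $i\equiv j \pmod N$, and $[a_0,a_1]$ is as in Table~\ref{types}.
\item[N2] In types $4A$, $4B$, $5A$, $6A$ the pair $(a_0,a_2)$ has type $2B$, $2A$, $5A$, $3A$ respectively. In type $6A$ the pair $(a_0,a_3)$ has type $2A$.
\item[N3] In type $2A$ the vector $a_0\circ a_1:=a_0+a_1-8a_0a_1$ satisfies $[a_0\circ a_1,a_i]=32$. Further,
$$
\begin{array}{ll}
a_0a_1=0&\mbox{in type }2B,\\
64\,a_0a_1=a_0+a_1-a_{-1}&\mbox{in type }3C,\\
64\,a_0a_1=a_0+a_1-a_{-1}-a_2+p&\mbox{in type }4B,
\end{array}
$$
where $p=a_0\circ a_2=a_1\circ a_3$.
\item[N4] In type $2A$ we have $a_0\circ a_1=a_1^{\sigma_{a_0}}=a_0^{\sigma_{a_1}}$. In type $6A$ the vector $a_0\circ a_3$ is fixed by $\tau_{a_1}$.
\end{enumerate}}

\begin{table}[ht]
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
\mbox{Type}&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
[a_0,a_1]&32&0&13&4&8&4&6&5\\ \hline
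\end{array}
$$
\caption{The inner products of two distinct axes}\label{types}
\end{table}

We call $N$ the {\it period} of the pair, and we say that two axes {\it commute} if their period is $2$. Since $\tau_{a_0}\tau_{a_i}=(\tau_{a_0}\tau_{a_1})^i$, we have $(\tau_{a_0}\tau_{a_1})^N=1$. Thus Miyamoto groups are $6$-transposition groups.

The Majorana representations that have been determined, such as that of $A_{12}$ in~\cite{FIM}, start from a given finite group. It is natural to ask whether finiteness is already forced by the axioms:
\begin{center}
{\it does a finitely generated Majorana algebra have a finite Miyamoto group?}
\end{center}
The answer is positive when $V$ has finite dimension~\cite{GMMS}. Otherwise, the results known to us are purely group theoretic. Groups generated by $3$-transpositions are locally finite, by Cuypers and Hall~\cite{CH}. Khasraw, McInroy and Shpectorov~\cite{KMS} showed by computer that groups generated by three $4$-transpositions are finite, which answers the question for three axes in the absence of types $5A$ and $6A$. Afanasev and Mamontov~\cite{AM} treated most groups generated by three $6$-transpositions two of which commute. To our knowledge the question was open for four axes even without types $5A$ and $6A$, and for three axes in the presence of type $6A$.

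Our main result answers it for any number of axes, apart from one obstruction.

\begin{theorem}\label{main}
Let $V$ be a Majorana algebra generated by a finite set $S$ of axes, and let $X$ be the closure of $S$. Suppose that each axis of $S$ generates a subalgebra of type $5A$ with only finitely many axes of $X$. Then $X$ and the Miyamoto group of $V$ are finite.
\end{theorem}

The hypothesis is clearly necessary too. We use none of the further axioms that are often imposed. In particular, $a_0\circ a_1$ need not be an axis of $V$, and different axes may have the same Miyamoto involution.

\begin{theorem}\label{no5}
Let $X$ be a closed set of axes of a Majorana algebra containing no pair of type $5A$. Then $G(X)$ is locally finite. Moreover, the closure of any $n$ axes of $X$ has size bounded by a function of $n$ only.
\end{theorem}

Recall that a {\it Majorana representation} $(G,\mathcal T,V,\phi,\psi)$ consists of a group $G$, a normal generating set $\mathcal T$ of involutions, a homomorphism $\phi$ from $G$ to the automorphism group of a Majorana algebra $V$, and a $G$-equivariant injection $\psi$ from $\mathcal T$ onto a generating set of axes, such that $t^\phi$ is the Miyamoto involution of $t^\psi$. The axioms M4--M6 of~\cite{FIM} will not be needed.

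\begin{theorem}\label{rep}
Let $(G,\mathcal T,V,\phi,\psi)$ be a Majorana representation such that no product of two elements of $\mathcal T$ has order $5$. Then $G$ is locally finite.
\end{theorem}

We do not settle the case in which an axis lies in infinitely many subalgebras of type $5A$. As observed in~\cite{KMS}, the group $B(2,5){:}2$ is generated by three $5$-transpositions, and it is not known whether the Burnside group $B(2,5)$ is finite. We do obtain the following restriction, of which Theorem~\ref{main} is a consequence.

\begin{theorem}\label{counter}
Let $X$ be the closure of a finite set of axes of a Majorana algebra. If $X$ is infinite, then it has a subset $Y$, the closure of a finite set, such that
\begin{enumerate}
\item each axis of $Y$ forms a pair of type $5A$ with infinitely many axes of $Y$;
\item there are distinct axes $b_1,b_2,\ldots$ in $Y$ and a type, equal to $5A$ or $3C$, such that each axis of $Y$ forms a pair of that type with all but finitely many $b_i$.
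\end{enumerate}
\end{theorem}

\begin{conjecture}
Every finitely generated Majorana algebra has a finite Miyamoto group.
\end{conjecture}

\section{Strategy}\label{strategy}

We regard the axes as vectors of a Hilbert space and study their weak limits. Since the inner products of axes take only finitely many values, these limits are very rigid. Finite range plays a similar role in Host's idempotent theorem~\cite{Host}, and weak limits of transpositions are a familiar tool for the infinite symmetric group~\cite{Ok}, but we use no result from these papers.

We need a setting which is closed under ultraproducts. A {\it system} is a set $X$ of unit vectors of a real Hilbert space $H$, with bounded self-adjoint operators $T_x$ for $x\in X$, satisfying the conditions below.
\begin{enumerate}
\item[S1] $H$ is the sum of the eigenspaces of $T_x$ for $1$, $0$, $1/4$, $1/32$, and the first of these is $\R x$. We define $\tau_x$ as before.
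\item[S2] $\tau_x$ preserves $X$ and conjugates $T_y$ to $T_{y^{\tau_x}}$.
\item[S3] $T_xy=T_yx$ for $x,y\in X$. We denote this vector by $xy$.
\item[S4] Each unordered pair of distinct elements of $X$ has one of the eight types, the type is invariant under every $\tau_x$, and N1--N3 hold.
\end{enumerate}
We keep the notation and terminology of the Introduction for systems. A system is {\it bounded} if there is a finite bound on the size of its sets of pairwise commuting elements.

A closed set of axes of $V$ is a system in the completion of $V$, and a closed subset of a system is a system. An ultraproduct of systems, taken along a fixed nonprincipal ultrafilter on $\N$, is a system in the Hilbert space ultraproduct. Indeed, S1 amounts to $T_xx=x$ together with an identity
$$T_x(T_x-\tfrac14)(T_x-\tfrac1{32})v=\tfrac{93}{128}(v,x)x,$$
the map $\tau_x$ is a fixed polynomial in $T_x$, there are finitely many types, and distinct elements of a system are at distance greater than $1$. An ultraproduct of systems with a common bound is bounded. We write $X^*$ for the ultrapower of $X$.

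The first lemma is a version for orbits of Dicman's lemma~\cite[14.5.7]{Rob}.

\begin{lemma}\label{dicman}
Let $G$ act on a set, and let $C$ be a normal subset of $G$ consisting of elements of finite order, with $g^2\in C\cup\{1\}$ for all $g\in C$. If $c$ is a point such that $c^C$ is finite, then the $\langle C\rangle$-orbit of $c$ is finite. In particular, a group generated by a finite normal set of involutions is finite.
\end{lemma}
\begin{proof}
Write a point of the orbit as $c^{g_1\cdots g_l}$ with $g_i\in C$ and $l$ minimal. Suppose $c^{g_i}=c^{g_j}$ with $i<j$. Moving $g_i$ and $g_j$ to the front, we get $g_1\cdots g_l=g_ig_jh$, where $h$ is a product of $l-2$ elements of $C$. Since $c^{g_ig_j}=c^{g_j^2}$, this contradicts minimality. Hence $l\leq|c^C|$. As $C$ is normal, every point of the orbit has $|c^C|$ images under $C$, so the orbit is finite. For the last assertion use the regular action.
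\end{proof}

\begin{lemma}\label{three}
Let $x,y,c$ be elements of a system such that $(x,c)$ and $(y,c)$ have period $3$, and put $g=\tau_x\tau_y$. Then $\tau_c\tau_y$ maps the pair $(y,x)$ to $(c,c^g)$, and $g^{\tau_c}$ maps $x$ to $y$.
\end{lemma}
\begin{proof}
Both assertions follow from $x^{\tau_c}=c^{\tau_x}$ and $y^{\tau_c}=c^{\tau_y}$.
\end{proof}

The proof now runs as follows. In Section~\ref{commuting} we show that the closure of a finite set of axes is a bounded system. After that we work only with systems. Section~\ref{limits} develops weak limits and shows that two sets attached to each element are finite. In Section~\ref{centre} we reduce to a system in which almost all pairs have the same {\it generic type}. Generic type $6A$ is excluded in Section~\ref{sixA}, and the other types are treated in Section~\ref{final}.

\section{Commuting axes}\label{commuting}

Let $W$ be a subalgebra of a Majorana algebra. A {\it Jordan axis} of $W$ is an axis of $W$ without $1/32$-eigenvectors in $W$. For example, an axis $a\in W$ of the larger algebra is a Jordan axis of $W$ if $\tau_a$ centralises $W$.

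If $a$ is a Jordan axis, then $\sigma_a$ is an automorphism of $W$. Two distinct Jordan axes $a,b$ commute. Either they are orthogonal and $b^{\sigma_a}=b$, or $(a,b)=1/8$ and $b^{\sigma_a}=a^{\sigma_b}=a\circ b$ is again a Jordan axis. In the second case we call $a$ and $b$ {\it collinear}. Lemma~\ref{three} holds, with the same proof, for the maps $\sigma_a$ and for collinear pairs in place of pairs of period $3$.

Apart from its presence among the hypotheses of the Norton--Sakuma Theorem, the Norton inequality is used only in the next lemma. For other consequences of this inequality see~\cite{CR}.

\begin{lemma}\label{affine}
There is an absolute bound on the number of pairwise collinear Jordan axes $c_1,c_2,\ldots$ of $W$ such that $(c_i\circ c_j,c_k)=1/8$ for all distinct $i,j,k$.
\end{lemma}
\begin{proof}
Suppose not. In an ultraproduct of sets of Jordan axes we find an infinite sequence $(c_i)$ with these properties. Let $\Sigma$ be the group generated by the $\sigma_{c_i}$. The $c_i$ lie in a single $\Sigma$-orbit $F$, which is closed under $\circ$.

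The $c_i$ converge weakly to a vector $w$ with $(w,w)=1/8$. By hypothesis $(w^{\sigma_{c_i}},w)=1/8$, so $\Sigma$ fixes $w$, and $(y,w)=1/8$ for all $y\in F$. The vectors $y-w$ have Gram matrix $(7I-A)/8$, where $A$ is the adjacency matrix of the orthogonality graph on $F$. A vertex with $d$ neighbours gives a finite principal submatrix of $A$ with an eigenvalue at least $\sqrt d$. So the graph is regular of some valency $o\leq49$.

Let $C$ be the set of the products $\sigma_x\sigma_y$ with $x,y\in F$ orthogonal, and put $K=\langle C\rangle$. Fix $d\in F$. For all but finitely many such pairs, $d$ is collinear with both $x$ and $y$, and then $d^{\sigma_x\sigma_y}$ is orthogonal to $d$ by Lemma~\ref{three}. By Lemma~\ref{dicman} the $K$-orbits on $F$ are finite, and they all have the same size. Any two orthogonal points are collinear with a common point. So, by Lemma~\ref{three}, they lie in the same $K$-orbit and have different involutions.

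Hence points in different $K$-orbits are collinear, and $\circ$ makes $F/K$ an infinite Steiner triple system whose point reflections are automorphisms. Such a Hall triple system is coordinatised by a commutative Moufang loop of exponent $3$. By~\cite[Chapter VIII]{Bruck}, its finitely generated subloops are finite and centrally nilpotent. Therefore $F/K$ has arbitrarily large finite subsystems, and each of them maps onto a line.

Taking preimages, we get finite subsets $F_0\cup F_1\cup F_2$ of $F$ with the following properties. The three parts have the same, arbitrarily large, size $s$. Orthogonal points lie in the same part, and each point has its $o$ orthogonal points there. If $x\in F_i$ and $y\in F_j$ are collinear, then $x\circ y\in F_{-i-j}$, with indices modulo $3$.

Being finite, this configuration occurs in one of the algebras $W$. Let $S_i\in W$ be the sum of $F_i$, and put $\alpha=(s+7-o)/8$ and $\gamma=s/8$. For $\{i,j,k\}=\{0,1,2\}$,
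$$S_i^2=\alpha S_i,\quad S_iS_j=\gamma(S_i+S_j-S_k),\quad (S_i,S_i)=s\alpha,\quad (S_i,S_j)=s\gamma.$$
Put $S=S_0+S_1+S_2$, $u=2S_0-S_1-S_2$ and $v=S_1-S_2$. These vectors are orthogonal, with $(S,S)=3s(\alpha+2\gamma)$ and $(u,u)=3(v,v)=6s(\alpha-\gamma)$. In particular $\alpha-\gamma=(7-o)/8\geq0$. Moreover
$$u^2=2(\alpha-\gamma)S-(4\gamma-\alpha)u,\quad 3v^2=2(\alpha-\gamma)S+(4\gamma-\alpha)u,\quad uv=(4\gamma-\alpha)v.$$
The Norton inequality for $u$ and $v$ now reads
$$4s(\alpha-\gamma)\bigl((\alpha-\gamma)(\alpha+2\gamma)-(4\gamma-\alpha)^2\bigr)\geq0.$$
The last factor is negative for large $s$. Hence $o=7$.

Now choose $x,b,c\in F$ whose images in $F/K$ do not lie on a line. Then
$$(\sigma_x\sigma_b)^3=(\sigma_b\sigma_c)^3=(\sigma_c\sigma_x)^3=(\sigma_b^{\sigma_x}\sigma_c)^3=1,$$
so $L=\langle\sigma_x,\sigma_b,\sigma_c\rangle$ is a quotient of $3^{1+2}{:}2$. The $L$-orbit $\Pi$ of $x$ is an affine plane of order $3$, whose points lie in different $K$-orbits. The stabiliser of $x$ in $L$ is $\langle\sigma_x\rangle\times Z$ with $|Z|\in\{1,3\}$.

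The group $Z$ fixes one of the seven points orthogonal to $x$, say $y$. Then $g_x:=\sigma_x\sigma_y\neq1$ is centralised by the stabiliser of $x$, so we may define $g_{x^h}:=g_x^h$ for $h\in L$. A point $q\neq x$ of $\Pi$ is collinear with $x$ and $y$, so $\sigma_x,\sigma_q,\sigma_y$ satisfy the Coxeter relations of $S_4$. Consequently $g_x,g_q,g_{x\circ q}$ commute and have product $1$. By conjugation the same holds on every line of $\Pi$.

Multiplying over three parallel lines gives $\prod_{q\in\Pi}g_q=1$. Multiplying over the four lines through $x$ gives $\prod_{q\neq x}g_q=1$. Hence $g_x=1$, a contradiction.
\end{proof}

For the rest of this section $V$ is generated by a set $S$ of $n$ axes, with closure $X$.

\begin{lemma}\label{star}
Let $c,c'\in X\setminus S$ be a pair of type $2A$, and put $p=c\circ c'$. Suppose that $(e,c)$ and $(e,c')$ have the same type for each $e\in S$. Then $(p,e)\geq10^{-4}$ for some $e\in S$.
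\end{lemma}
\begin{proof}
Put $\epsilon=10^{-4}$ and suppose $(p,e)<\epsilon$ for all $e\in S$. As $p$ is idempotent, $(p,e)=(p,ep)$. The eigenvalues of $\ad(e)$ then give
\begin{equation}\label{small}
|ep|^2<\epsilon\quad\mbox{ and }\quad |p-p^{\tau_e}|^2<128\,\epsilon .
\end{equation}

We first show that $\tau_c=\tau_{c'}$. These involutions commute and fix $p$. The subspace on which $\tau_c=1$ and $\tau_{c'}=-1$ is $\sigma_c$-invariant, and on it $\ad(p)$ is the $\sigma_c$-conjugate of $\ad(c')=1/32$. By symmetry, $\ad(p)=1/32$ on the whole $(-1)$-eigenspace of $\tau_c\tau_{c'}$. Thus $|ep|\geq|e-e^{\tau_c\tau_{c'}}|/64$. By~(\ref{small}), $\tau_c\tau_{c'}$ fixes every $e\in S$, so it is trivial. Write $\tau=\tau_c=\tau_{c'}$.

Next we show that $\tau_e$ fixes $p$ for each $e\in S$. Let $N$ be the period of $(c,e)$.

If $N=2$, then $\tau_e$ fixes $c$ and $c'$, hence $p$.

If $N$ is odd, then $c$ is a term, depending only on $N$, of the sequence determined by $e^\tau$ and $e$. The same holds for $c'$, so $c=c'$, which is not the case.

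If $N=4$, put $d=c^{\tau_e}$ and $d'=c'^{\tau_e}$, so that $\tau_d=\tau_{d'}$. The axes $c,c',d,d'$ are Jordan axes of the subalgebra fixed by $\tau$ and $\tau_d$. Hence so are $p$ and $p^{\tau_e}=d\circ d'$. By~(\ref{small}) these two are equal.

If $N=6$, the axis $f=e^{\tau\tau_e}$ forms a pair of type $2A$ with both $c$ and $c'$. So $f,c,c',p$ are Jordan axes of the subalgebra fixed by $\tau$ and $\tau_f$. By~(\ref{small}),
$$(p,f)=(p^{\tau_e\tau},e)<\epsilon+\sqrt{128\,\epsilon}<1/8.$$
Hence $p$ is orthogonal to $f$, and $p=p^{\sigma_f}=(f\circ c)\circ(f\circ c')$. This vector is fixed by $\tau_e$, by N4.

Thus $G(S)$ fixes $p$. Since $c$ is conjugate to some $e\in S$, we get $(p,e)=(p,c)=1/8$, a contradiction.
\end{proof}

\begin{proposition}\label{bounded}
The system $X$ is bounded, with a bound depending only on $n$.
\end{proposition}
\begin{proof}
By Ramsey's theorem it suffices to bound the subsets in which all pairs have type $2B$, and those in which all pairs have type $2A$.

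If $x\in X$ were orthogonal to $S$, then $S$, hence $V$, would lie in the $0$-eigenspace of $\ad(x)$. So $(x,e)\geq1/64$ for some $e\in S$. By Bessel's inequality, $X$ contains at most $4096\,n$ pairwise orthogonal axes.

Now let $c_1,\ldots,c_M\in X$ be pairwise of type $2A$, with $M$ large in terms of $n$. They are Jordan axes of the subalgebra fixed by all the $\tau_{c_i}$. The number
$$(c_i\circ c_j,c_k)=\tfrac14-8(c_ic_j,c_k)$$
is symmetric in the distinct indices $i,j,k$, and is $0$, $1/8$ or $1$. Passing to a large subset, we may assume that it is constant, that no $c_i$ is in $S$, and that for each $e\in S$ the type of $(e,c_i)$ does not depend on $i$.

The constant is not $1$, because the $c_k$ are distinct, and it is not $1/8$, by Lemma~\ref{affine}. So it is $0$. Then $c_k$ and $c_l$, and hence $c_k\circ c_l$, lie in the $0$-eigenspace of $c_i\circ c_j$ for distinct $i,j,k,l$. Thus $c_1\circ c_2,\ c_3\circ c_4,\ldots$ are orthonormal. By Lemma~\ref{star} and Bessel's inequality there are at most $10^8n$ of them.
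\end{proof}

\section{Weak limits}\label{limits}

In this section $X$ is a bounded system, $G=G(X)$, and $\overline X$ is the weak closure of $X$. The elements of $\overline X\setminus X$ are the {\it limit points} of $X$. Arrows denote weak convergence. Put
$$\Lambda:=\{0,4,5,6,8,13,32,256\}.$$

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $[u,v]\in\Lambda$ for all $u,v\in\overline X$. If $u_i\to u$ in $\overline X$, then $[u_i,v]=[u,v]$ for large $i$. If moreover $[u_i]=[u]$ for all $i$, then $u_i=u$ for large $i$.
\item Every sequence of distinct elements of $X$ has a subsequence converging weakly to a limit point.
\item For each limit point $m$ there are distinct $b_i\in X$ with $b_i\to m$ and $[b_i,b_j]=[b_i,m]=[m]$ for $i\neq j$. In particular $[m]\in\{4,5,6,8,13\}$.
\item If $u\in X$ is orthogonal to $m\in\overline X$, then $T_um=0$ and $\tau_u$ fixes $m$.
\end{enumerate}
\end{lemma}
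\begin{proof}
The inner product is weakly continuous in each variable, and $\Lambda$ is finite. This gives the first two assertions of (1), and the third follows on taking $v=u$. Assertion (2) follows from weak compactness and (1).

For (3), the conditions $[b,m]=[m]$ and $[b,b_j]=[m,b_j]$ for $j<i$ define a neighbourhood of $m$ in $\overline X$. Choose $b_i\in X$ in it, inductively. We have $[m]\neq256$, since otherwise $b_1=m$. So the $b_i$ are distinct. The vectors $b_i-m$ are pairwise orthogonal, whence $b_i\to m$. The values $0$ and $32$ are excluded because $X$ is bounded.

In (4), $m$ is a weak limit of elements of $X$ orthogonal to $u$, and the claim holds for each of these.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{moment}
Let $x\in X$, and let $z_1,z_2,\ldots\in G$ satisfy $z_j^2=1$. After passing to a subsequence, there are orthogonal vectors $x_+,x_-$ such that $n:=x_++x_-$ and $n':=x_+-x_-$ lie in $\overline X$, and
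\begin{enumerate}
\item $x^{z_j}\to n'$, and $n^{z_j}=n'$ for all $j$;
\item $[x,n']=[n,n']=[x_+]-[x_-]$ and $[n]=[n']=[x_+]+[x_-]$;
\item $[x_+,w]=[x,w]$ for every vector $w$ fixed by $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit of $x$ under $\langle z_1,z_2,\ldots\rangle$ spans a separable invariant closed subspace. On it, a subsequence of $(z_j)$ converges in the weak operator topology to a self-adjoint contraction $t$. By induction $t^kx\in\overline X$ for all $k$. So the non-increasing sequence $[t^kx]$ lies in $\Lambda$, and is eventually constant.

If $\omega$ is the spectral measure of $t$ at $x$, this means that $\int s^{2k}(1-s^2)\,d\omega(s)=0$ for large $k$. Hence $x=x_++x_-+x_0$, where $tx_\pm=\pm x_\pm$ and $tx_0=0$. Then $n'=tx$ and $n=t^2x$, and (2) is clear.

Since $n^{z_j}\to tn=n'$, Lemma~\ref{basic}(1) gives $n^{z_j}=n'$ for large $j$. Finally, the projection of $w$ onto our subspace is fixed by $t$, which gives (3).
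\end{proof}

For $x\in X$ define
\begin{align*}
E(x)&:=\{x^z\mid z\in G,\ z^2=1,\ [x,x^z]=32\},\\
O(x)&:=\{x^{\tau_y}\mid y\in X,\ (x,y)\mbox{ has type }4A\}.
\end{align*}
Note that $x^{\tau_y}\in E(x)$ when $(x,y)$ has type $4B$.

\begin{lemma}\label{E}
The set $E(x)$ is finite.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{moment} gives a limit point $n'$ with $[n']\geq[x,n']=32$, against Lemma~\ref{basic}(3).
\end{proof}

A {\it centre} of $X$ is a limit point $w$ such that $[x,w]=[w]$ for all $x\in X$. Then $[u,w]=[w]$ for all $u\in\overline X$. In particular $[w^g,w]=[w]$ for $g\in G$, so $G$ fixes $w$. A centre of $X$ is also a centre of $X^*$.

\begin{lemma}\label{O}
If $X$ has a centre, then $O(x)$ is finite.
\end{lemma}
\begin{proof}
Let $w$ be a centre. Suppose that $(x,y_j)$ has type $4A$ and that the elements $x^{\tau_{y_j}}$ are distinct. Apply Lemma~\ref{moment} with $z_j=\tau_{y_j}$. Then $n$ and $n'$ are limit points, and $[n,n']=[x,n']=0$. Also $[x_+,w]=[w]$, so $[x_+]\geq[w]\geq4$. Hence
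$$\mu:=[n]=2[x_+]\in\{8,13\}.$$
Choose distinct $u_k\in X$ with $u_k\to n$, $[u_k,n]=\mu$ and $[u_k,n']=0$. By Lemma~\ref{basic}(4), $T_{u_k}n'=0$.

We claim that
\begin{equation}\label{swap}
[y,n]^2\leq4\mu\quad\mbox{ for every $y\in X$ with }n^{\tau_y}=n'.
\end{equation}
Indeed, $(T_yn,n')=\lim_k(y,T_{u_k}n')=0$. The $1/32$-component of $n$ with respect to $T_y$ is $(n-n')/2$, and the other components of $n$ and $n'$ agree. Therefore
$$0=(T_yn,n')\geq(y,n)^2-\tfrac1{32}\cdot\tfrac12(n,n),$$
which is~(\ref{swap}).

Now fix $y=y_j$ with $n^{\tau_y}=n'$. We may assume that the type of $(y,u_k)$ is independent of $k$. By~(\ref{swap}), $[y,u_k]=[y,n]=[y,n']\leq7$, so this type is $2B$, $3C$, $4B$, $5A$ or $6A$. Consider the sequence with $a_0=y$ and $a_1=u_k$. As $k$ grows, $a_{-1}\to n'$. We have $[a_{-1},n']=\mu$ and $[a_{-1},n]=0$. By Lemma~\ref{basic}(4), $\tau_{a_1}$ fixes $n'$ and $\tau_{a_{-1}}$ fixes $n$.

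In type $2B$ we have $a_{-1}=a_1$, which is absurd.

In type $3C$, $\tau_{a_1}$ maps $y$ to $a_{-1}$. So $[y,n']=\mu\geq8$, a contradiction.

In type $4B$, by Lemma~\ref{E} we may assume that $a_2$, and hence $p=y\circ a_2$, is independent of $k$. Then $[p,n']=\lim_k[p,a_{-1}]=32$. Also $[a_2,n']=[y,n']$. So N3 gives
$$0=64\,[yu_k,n']=[y,n']+0-\mu-[a_2,n']+32=32-\mu,$$
a contradiction.

In the last two cases put $f_k=a_3=a_{-1}^{\tau_{a_1}}$, so that $[f_k,n']=\mu$. We may assume that $f_k\to f\in\overline X$.

In type $5A$, (\ref{swap}) gives $\mu=13$. The $f_k$ are distinct, since $y$ and $f_k$ determine $u_k$. So $f$ is a limit point, $[f]\leq13=[f,n']$, and $f=n'$. But $f_k=y^{\tau_{a_{-1}}}$, whence $[f,n]=[y,n]=6\neq[n',n]$.

In type $6A$, $\tau_y$ fixes $f_k$, so $[f,n]=[f,n']=\mu$ and $[f]\geq2\mu>13$. Hence $f\in X$, and $f_k=f$ for large $k$. Now $\tau_f$ maps $a_1$ to $a_{-1}$, so it maps $n$ to $n'$. Since $[f,n]=\mu\geq8$, this contradicts~(\ref{swap}).
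\end{proof}

\section{The generic type}\label{centre}

\begin{proposition}\label{reduction}
Let $X$ be an infinite bounded system which is the closure of a finite set. Then $X$ has a subset $Y$, the closure of a finite set, with a centre $w$. Moreover, any two elements of $Y$ are conjugate under an element of $G(X)$ fixing $w$.
\end{proposition}
\begin{proof}
For an infinite closed subset $Z$ of $X$, let $\lambda(Z)$ be the least value of $[m]$ on its limit points. Among the infinite closures of finite subsets of $X$, choose one for which $\lambda$ is maximal, and replace $X$ by it. Put $G=G(X)$ and $\lambda=\lambda(X)$.

Only finitely many limit points $m$ satisfy $[m]=\lambda$. Otherwise a sequence of distinct ones would converge weakly to a limit point with a smaller value, by Lemma~\ref{basic}(1). Let $G_0$ be the kernel of the action of $G$ on these limit points. It has finite index in $G$, so it has finitely many orbits on $X$.

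Let $Z$ be one of these orbits. For $x,y\in Z$, the involutions $\tau_x$ and $\tau_y$ are conjugate under the normal subgroup $G_0$, so $\tau_y\tau_x\in G_0$. Hence $y^{\tau_x}=y^{\tau_y\tau_x}\in Z$, and $Z$ is closed. The group $K_Z:=\langle\tau_y\tau_x\mid x,y\in Z\rangle$ is normal in $G_0$.

Suppose that, for every $Z$, all finite subsets of $Z$ have finite closure. By Lemma~\ref{dicman} each $K_Z$ is locally finite. So their product $K$ is locally finite, and it is normal in $G$. The quotient $G/K$ is generated by a finite normal set of elements of order at most $2$, one for each $Z$, so it is finite. Since $G$ is finitely generated, so is $K$. Thus $K$, $G$ and $X$ are finite, a contradiction.

Hence some $Z$ contains a finite set with infinite closure $Y$. Clearly $\lambda(Y)\geq\lambda$, and equality holds by the choice of $X$. Let $w$ be a limit point of $Y$ with $[w]=\lambda$. As $G_0$ fixes $w$ and is transitive on $Z$, the value $[y,w]$ is constant on $Z$. This constant is $[w]$, because $w\in\overline Z$.
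\end{proof}

\begin{lemma}\label{generic}
Let $Y$ and $w$ be as in Proposition~\ref{reduction}, and let $b_i\to w$ be distinct elements of $Y$. There is a type, different from $2A$ and $2B$, such that for each $y\in Y$ the pair $(y,b_i)$ has this type for all large $i$.
\end{lemma}
\begin{proof}
For large $i$ we have $[y,b_i]=[w]\in\{4,5,6,8,13\}$. This determines the type unless $[w]=4$, so assume $[w]=4$.

If $(y,b_i)$ has type $3C$ for infinitely many $i$, we pass to the limit in N3. Since $w^{\tau_y}=w$, we get $64\,T_yw=y$. If it has type $4B$ for infinitely many $i$, then by Lemma~\ref{E} the element $y'=y^{\tau_{b_i}}$ is the same for infinitely many of them, and
$$64\,T_yw=y-y'+y\circ y'\neq y.$$
So exactly one of the two cases occurs for $y$. By the last assertion of Proposition~\ref{reduction}, it is the same case for all $y\in Y$.
\end{proof}

We call the type in Lemma~\ref{generic} the {\it generic type} of $Y$.

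\section{Generic type $6A$}\label{sixA}

\begin{proposition}\label{six}
No bounded system has a centre $w$ with $[w]=5$.
\end{proposition}

Assume that $Y$ is such a system. We work in the bounded system $Y^*$. By a {\it word} we mean an expression built from variables by the operation $(x,y)\mapsto x^{\tau_y}$.

We first construct a sequence $(b_i)_{i\in\Z}$ in $Y^*$, with all pairs of type $6A$, which is {\it indiscernible}. This means the following: if $b_{i_1},\ldots,b_{i_r}$ with $i_1<\cdots<i_r$ are substituted in two given words, then whether the results are equal, and their type if they are not, does not depend on the indices.

To obtain it, enumerate the pairs of words and take a sequence tending to $w$ as in Lemma~\ref{basic}(3). For each $r$, Ramsey's theorem gives terms $b^{(r)}_{-r},\ldots,b^{(r)}_r$ of that sequence which satisfy the first $r$ requirements. Let $b_i$ be the class of $(b_i^{(r)})_r$. The vectors $b_i-w$ are pairwise orthogonal, so $b_i\to w$ as $i\to\pm\infty$. The reversed sequence $(b_{-i})$ has the same properties, so whatever we prove for $(b_i)$ also holds with the order of the indices reversed.

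We shall use the fact that a sequence of unit vectors with constant pairwise inner products converges weakly. For a pair $(a_0,a_1)$ of type $6A$ write
$$a_0*a_1:=a_3=a_1^{\tau_{a_0}\tau_{a_1}}.$$
Put $\tau_j=\tau_{b_j}$ and $x=b_0$. For $j>0$ put
$$x_j:=x^{\tau_j},\qquad x_j':=x_j^{\tau_0}=b_j*x.$$
These are the terms $a_2$ and $a_4$ of the sequence determined by $(x,b_j)$. In particular $(x,x_j)$ has type $3A$, and $[x_j',b_j]=32$.

The $x_j'$ are not all equal, since $b_j\to w$ and $w$ is a centre. By indiscernibility the $x_j$ are therefore distinct, and they converge weakly to a limit point $m$. Then $x_j'\to m':=m^{\tau_0}$. Put
$$\nu:=[m,m'],\quad\mbox{ so that }\quad\nu=[x_j',m]=[x_j',x_k]\ \mbox{ for }0<j<k.$$

\begin{lemma}\label{flat}
We have $[m]=[x,m]=13$. For every $j>0$, both $\tau_j$ and $\tau_{x_j'}$ fix $m$, and $[b_j,m]=[b_j,m']=5$.
\end{lemma}
\begin{proof}
Clearly $[x,m]=13$. Let $z_j$ be $\tau_j$ for all $j$, or $\tau_{x_j'}$ for all $j$. In both cases $x^{z_j}=x_j$. Lemma~\ref{moment} gives
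$$[x_+]-[x_-]=13\quad\mbox{ and }\quad[x_+]+[x_-]=[m]\leq13.$$
So $x_-=0$, $[m]=13$, and $z_j$ fixes $m$ for infinitely many $j$. By indiscernibility $[m,m^{z_j}]$ is independent of $j>0$, so every $z_j$ fixes $m$. Likewise $[b_j,m]$ and $[b_j,m']$ are independent of $j>0$, and they tend to $[w,m]=[w,m']=5$.
\end{proof}

\begin{lemma}\label{nu}
$\nu\neq5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{flat}, any two of $x,x_1,x_2,\ldots$ have type $3A$. Put $s_j=\tau_{x_j}$ and, for $0<j<k$, put $x_{jk}=x_k^{s_j}=x_j^{s_k}$. Then
\begin{equation}\label{pairs}
(x,x_{jk})^{s_j}=(x_j',x_k)\quad\mbox{ and }\quad(x,x_{jk})^{s_k\tau_0}=(x_k,x_j').
\end{equation}
Suppose $\nu=5$, so that these pairs have type $6A$. Put
$$e=x*x_{jk},\qquad g=\tau_0\tau_e=(\tau_0\tau_{x_{jk}})^3.$$
Then $g^2=1$, and $g$ fixes $x_{jk}$.

The element $\tau_{x_{jk}}\tau_0s_k$ maps the pair $(x_j,e)$ to $(x,x_j)$. So $x_j$ has period $3$ with both $x$ and $e$. By Lemma~\ref{three}, $g$ moves $x_j$, and $g^{s_j}$ maps $x$ to $e$. Hence $e\in E(x)$. By Lemma~\ref{E} and indiscernibility, $e$ and $g$ do not depend on $j$ and $k$.

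For a pair $(a,b)$ of type $6A$ we have $(\tau_a\tau_b)^3=(\tau_b\tau_a)^3$. So (\ref{pairs}) gives $g^{s_j}=g^{s_k\tau_0}$ whenever $0<j<k$. Taking $k=3$, we get $g^{s_1}=g^{s_2}$. Since $g$ fixes $x_{12}=x_2^{s_1}$, the element $g^{s_1}=g^{s_2}$ fixes $x_2$. Hence $g$ fixes $x_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{six}]
Let $0<j<k$, and put
$$y':=b_k*b_0=x_k',\qquad y:=b_k*b_j.$$
By Lemma~\ref{flat}, $\tau_y$ and $\tau_{y'}$ fix $m$, and $[y,m]=5$. On the other hand $[y',m]=\nu\neq5$. So $y$ and $y'$ are not conjugate under $\langle\tau_y,\tau_{y'}\rangle$. Hence they are distinct and their period is even.

Apply this to the reversed sequence. We find that the elements $y_j:=b_0*b_j$, for $j>0$, are distinct and have pairwise even period. They converge weakly to a limit point $n$, and Table~\ref{types} and Lemma~\ref{basic}(3) give $[n]\leq8$. We have $[n,x]=32$. Also $[n,m]=5$, because
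$$[y_j,m]=[b_j^{\tau_0\tau_j},m]=[b_j,m']=5.$$
Therefore
$$[x-m]=243,\qquad[n-w,x-m]=27,\qquad[n-w]=[n]-5\leq3.$$
Since $27^2=243\cdot3$, equality holds in the Cauchy--Schwarz inequality. Thus $[n]=8$ and
\begin{equation}\label{tight}
n=w+\tfrac19(x-m).
\end{equation}

We draw two conclusions. First, $\tau_0$ fixes $n$, $w$ and $x$, so it fixes $m$, and $\nu=13$. Second, the pairs $(y_j,y_k)$ have type $4A$. Reversing the sequence again, we see that $(y,y')$ has type $4A$.

It follows that $y'':=y'^{\tau_y}$ is orthogonal to $y'$, and $[y'',m]=[y',m]=13$. The element $h=\tau_0\tau_k$ fixes $m$ and maps $y'$ to $x$. So $v:=y''^h\in Y^*$ satisfies $[v,x]=0$ and $[v,m]=13$. Now~(\ref{tight}) gives $[v,n]=5-13/9$, which is not in $\Lambda$. This contradicts Lemma~\ref{basic}(1).
\end{proof}

\section{The remaining generic types}\label{final}

We use the theorem of Cuypers and Hall~\cite{CH} in the following form. If a group is generated by finitely many elements of a normal set of involutions whose pairwise products have order at most $3$, then it is finite.

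\begin{proposition}\label{systems}
Let $X$ be an infinite bounded system which is the closure of a finite set. Then $X$ has a subset $Y$ as in Theorem~\ref{counter}.
\end{proposition}
\begin{proof}
Take $Y$, $w$ and $(b_i)$ as in Proposition~\ref{reduction} and Lemma~\ref{generic}, and put $G=G(Y)$. If the generic type is $5A$ we are done. By Proposition~\ref{six} it is not $6A$. This leaves $3A$, $3C$, $4A$ and $4B$.

Let $c\in Y^*$ be the class of $(b_i)$. Then $(y,c)$ has the generic type for every $y\in Y$. The sets $E(c)$ and $O(c)$, formed in $Y^*$, are finite by Lemmas~\ref{E} and~\ref{O}.

The orbit $c^G$ is infinite. Indeed, $G$ is finitely generated, so if $c^G$ were finite then $b_i^G$ would be finite for infinitely many $i$. This is impossible, because the $b_i$ are distinct and $G$ has finitely many orbits on $Y$.

Suppose that the generic type is $4A$ or $4B$. Then $c^{\tau_y}\in O(c)\cup E(c)$ for all $y\in Y$. Lemma~\ref{dicman}, with $C=\{\tau_y\mid y\in Y\}$, shows that $c^G$ is finite, a contradiction.

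So the generic type is $3A$ or $3C$. Let $C$ consist of the elements
$$
\begin{array}{ll}
\tau_{a_0}\tau_{a_2}=(\tau_{a_0}\tau_{a_1})^2&\mbox{for the pairs $(a_0,a_1)$ in $Y$ of type $4A$, $4B$ or $5A$,}\\
\tau_{a_0}\tau_{a_3}=(\tau_{a_0}\tau_{a_1})^3&\mbox{for the pairs $(a_0,a_1)$ in $Y$ of type $6A$.}
\end{array}
$$
This is a normal subset of $G$ as in Lemma~\ref{dicman}. Put $K=\langle C\rangle$. In $G/K$ the product of the images of any two $\tau_y$ has order at most $3$. Hence $G/K$ is finite by~\cite{CH}, and so $c^K$ is infinite. By Lemma~\ref{dicman}, $c^C$ is infinite.

Let $\Gamma(c)$ be the set of elements of $Y^*$ forming a pair of type $5A$ with $c$. If $g=\tau_x\tau_{x'}$ is one of the displayed elements, then $(c,c^g)$ is conjugate to $(x',x)$ under $G(Y^*)$, by Lemma~\ref{three}. So $c^g$ lies in $O(c)$ in type $4A$, in $E(c)$ in types $4B$ and $6A$, and in $\Gamma(c)$ in type $5A$. Consequently $\Gamma(c)$ is infinite.

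Thus $Y^*$ has a limit point $m$ with $[c,m]=6$. If the generic type were $3A$, then $[m,w]=[w]=13\geq[m]$ would give $m=w$, whereas $[c,w]=13$. So the generic type is $3C$.

Finally, each $y\in Y$ has period $3$ with $b_i$ for large $i$, so $G$ is transitive on $Y$. Hence all elements of $Y$ lie in the same number of pairs of type $5A$. This number is infinite, because $\Gamma(c)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Replace the algebra by the subalgebra generated by the given finite set. Then apply Propositions~\ref{bounded} and~\ref{systems}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every axis of $X$ is conjugate to an axis of $S$, so it lies in only finitely many pairs of type $5A$ in $X$. By Theorem~\ref{counter}, $X$ is finite. The Miyamoto group acts faithfully on $X$, so it is finite too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no5}]
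By Theorem~\ref{counter} each finite subset $S$ of $X$ has finite closure, and then $G(S)$ is finite by Lemma~\ref{dicman}. So $G(X)$ is locally finite.

Suppose there are closures $X_r$ of $n$ axes, without pairs of type $5A$, such that $|X_r|\to\infty$. By Proposition~\ref{bounded} their ultraproduct is a bounded system, and it has no pair of type $5A$. By Proposition~\ref{systems}, the classes of the $n$ generators have a finite closure $F$ in it. For infinitely many $r$, the $r$-th components of the elements of $F$ form a closed set containing the generators of $X_r$. Then $|X_r|\leq|F|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
The set $\mathcal T^\psi$ is closed. If $(t_1^\psi,t_2^\psi)$ had type $5A$, then N1 and the injectivity of $\psi$ would show that $t_1t_2$ has order $5$. So $\mathcal T^\psi$ has no pair of type $5A$.

Let $\mathcal T_0$ be a finite subset of $\mathcal T$. The map $\psi$ sends the set of $\langle\mathcal T_0\rangle$-conjugates of the elements of $\mathcal T_0$ bijectively onto the closure of $\mathcal T_0^\psi$, which is finite by Theorem~\ref{no5}. By Lemma~\ref{dicman}, $\langle\mathcal T_0\rangle$ is finite. Since $\mathcal T$ generates $G$, the group $G$ is locally finite.
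\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} V.~A. Afanasev, A.~S. Mamontov, {\it On 3-generated 6-transposition groups}, arXiv:2303.14144.
\bibitem{Bruck} R.~H. Bruck, {\it A Survey of Binary Systems}, Springer, 1958.
\bibitem{CR} A. Castillo-Ramirez, {\it Fusion rules from the Norton inequality}, arXiv:2607.03237.
\bibitem{CH} H. Cuypers, J.~I. Hall, {\it The 3-transposition groups with trivial center}, J. Algebra {\bf 178} (1995), 149--193.
\bibitem{FIM} C. Franchi, A.~A. Ivanov, M. Mainardis, {\it $2A$-Majorana representations of $A_{12}$}, arXiv:2004.03890.
\bibitem{GMMS} I. Gorshkov, J. McInroy, T. Mudziiri Shumba, S. Shpectorov, {\it Automorphism groups of axial algebras}, J. Algebra {\bf 661} (2025), 657--712.
\bibitem{HRS} J.~I. Hall, F. Rehren, S. Shpectorov, {\it Universal axial algebras and a theorem of Sakuma}, J. Algebra {\bf 421} (2015), 394--424.
\bibitem{Host} B. Host, {\it Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France {\bf 114} (1986), 215--223.
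\bibitem{Iva} A.~A. Ivanov, {\it The Monster Group and Majorana Involutions}, Cambridge Tracts in Mathematics 176, Cambridge University Press, 2009.
\bibitem{IPSS} A.~A. Ivanov, D.~V. Pasechnik, \'A. Seress, S. Shpectorov, {\it Majorana representations of the symmetric group of degree 4}, J. Algebra {\bf 324} (2010), 2432--2463.
\bibitem{KMS} S.~M.~S. Khasraw, J. McInroy, S. Shpectorov, {\it Enumerating 3-generated axial algebras of Monster type}, arXiv:1809.10657.
\bibitem{Ok} A. Okounkov, {\it Thoma's theorem and representations of the infinite bisymmetric group}, Funct. Anal. Appl. {\bf 28} (1994), 100--107.
\bibitem{Rob} D.~J.~S. Robinson, {\it A Course in the Theory of Groups}, second edition, Springer, 1996.
\bibitem{Sak} S. Sakuma, {\it 6-transposition property of $\tau$-involutions of vertex operator algebras}, Int. Math. Res. Not. (2007), Art. ID rnm030.
\end{thebibliography}

\end{document}
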